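\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\ddt}{\frac{d}{dt}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Newtonian repulsion with radial or convex confinement]{Newtonian repulsion with radial or convex confinement: the sharp exponential rate of equilibration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the aggregation equation with Newtonian repulsion and an external confining potential in dimension $d\ge2$. For radial potentials, Shu and Tadmor proved that solutions approach the steady state at an algebraic rate. We show that the convergence is exponential for all bounded, compactly supported data, and we identify the optimal $L^1$ rate as the spectral gap of a variational problem on the support of the steady state. The same result holds, without any symmetry, for confining potentials with positive definite Hessian. For these we prove, in every dimension, that the steady state is unique and that its support is connected and has no singular boundary points.
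\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Our subject is the relaxation to equilibrium of a density $\rho(t,x)\ge0$ on $\R^d$, $d\ge2$, governed by
\begin{equation}\label{eq}
\partial_t\rho+\nabla\cdot(\rho u)=0,\qquad u=-\nabla\Phi,\qquad \Phi=N*\rho+V .
\end{equation}
The datum $\rho_0$ is bounded, compactly supported, and has mass $m_0>0$. The kernel $N$ is the Newtonian potential, $-\Delta N=\delta_0$. The external potential $V\in C^3(\R^d)$ is always assumed to satisfy
\begin{equation}\label{conf}
\mu:=\Delta V>0,\qquad
\limsup_{R\to\infty}\ \frac{\min_{|x|=R}\partial_rV}{(\max_{|x|\le R}\mu)^{1-1/d}}=\infty .
\end{equation}
This covers radial potentials with $0<a\le\Delta V\le A$, uniformly convex potentials with bounded Hessian, and potentials such as $|x|^2+|x|^4$.

We work with weak solutions which are bounded and compactly supported on bounded time intervals, and use their standard Yudovich-type theory; see \cite{BLL12,DL89}. The velocity is locally log-Lipschitz and belongs to $W^{1,p}_{loc}$ for all $p<\infty$. The solution is the push-forward of $\rho_0$ by the flow of $u$, and it exists as long as its size and support stay bounded. Since $\nabla\cdot u=\rho-\mu$, along almost every trajectory
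\begin{equation}\label{ode}
\rho'=\rho(\mu-\rho),\qquad {}':=\partial_t+u\cdot\nabla .
\end{equation}
The energy is dissipated according to
\begin{equation}\label{dE}
E[\rho]=\frac12\int\rho\,N*\rho+\int V\rho,\qquad \ddt E[\rho]=-D[\rho],\qquad D[\rho]:=\int|u|^2\rho .
\end{equation}
By a \emph{steady state} we mean a nonzero, bounded, compactly supported density with $D[\rho]=0$. Its support lies in the critical set of $\Phi$, where $D^2\Phi=0$ almost everywhere. Hence
\begin{equation}\label{steady}
\rho=\mu\one_K,\qquad K:=\{\nabla\Phi=0\}.
\end{equation}

The energy is not displacement convex when $d\ge2$, even if $V$ is convex, so the general theory of gradient flows gives neither uniqueness of steady states nor a rate. Shu and Tadmor \cite{ST21} obtained uniqueness and an algebraic rate for radial $V$. We address two questions left by their work: what the true rate is, and whether symmetry is needed.

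\section{Main results}

The letters $C,c$ stand for positive constants which do not depend on time. We write $\|\cdot\|_p$ for the norm of $L^p(\R^d)$, $B_r(x)$ for balls, $B_r=B_r(0)$, and $z_\pm=\max\{\pm z,0\}$. Two classes of potentials are considered:
\begin{itemize}
\item[(R)] $V$ is radial;
\item[(C)] $V\in C^4$, and $D^2V(x)$ is positive definite for every $x$.
\end{itemize}

\subsection{Steady states}\mbox{}

\medskip\noindent
{\bf Existence}. Steady states are produced by the dynamics itself.

\begin{lemma}\label{lem:bounds}
There are $M,R$, depending only on $V$ and on upper bounds for $\|\rho_0\|_\infty$ and $\max_{\supp\rho_0}|x|$, such that $\rho(t)\le M$ and $\supp\rho(t)\subset B_R$ for all $t\ge0$. Every weak-$*$ limit point of $\rho(t)$ as $t\to\infty$ is a steady state of mass $m_0$.
\end{lemma}

\begin{proof}
Splitting $\nabla N$ into a near and a far part gives
\begin{equation}\label{field}
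\|\nabla N*f\|_\infty\le C_d\|f\|_1^{1/d}\|f\|_\infty^{1-1/d}.
\end{equation}
By \eqref{conf} we can choose $R$ so that $\supp\rho_0\subset B_R$ and $\partial_rV>C_dm_0^{1/d}M^{1-1/d}$ on $\partial B_R$, where $M=\max\{\|\rho_0\|_\infty,\sup_{B_R}\mu\}$. While the support is in $B_R$, \eqref{ode} gives $\rho\le M$, so $u$ points strictly inward on $\partial B_R$. The support therefore never leaves $B_R$.

The densities obeying these bounds form a weak-$*$ compact metrizable set, on which $\rho\mapsto\Phi\in C^1_{loc}$, $E$ and $D$ are continuous. Since $u$ is bounded on $B_R$, the curve $\rho(t)$ is uniformly continuous in this set, and so $D[\rho(t)]$ is uniformly continuous. It is integrable by \eqref{dE}, hence tends to zero.
\end{proof}

\noindent
{\bf Uniqueness and regularity}. For a steady state put $\zeta:=\Phi-\min\Phi$. We call the state \emph{regular} if $K=\{\zeta=0\}=\overline\Omega$ for a bounded connected open set $\Omega$ of class $C^2$, and $\zeta$ is $C^2$ up to the boundary in $\R^d\setminus\Omega$. In this case, with $n$ the outer normal and $\psi$ the signed distance to $\partial\Omega$, positive outside,
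\begin{equation}\label{bdry}
D^2\zeta\to\mu\,n\otimes n,\qquad \nabla\zeta=\psi\,\big(\mu\nabla\psi+o(1)\big)\qquad\text{as }\psi\downarrow0 .
\end{equation}

\begin{theorem}\label{thm:uniq}
Assume \eqref{conf} and either {\rm(R)} or {\rm(C)}. For every $m_0>0$ there is exactly one steady state $\rho_\infty$ of mass $m_0$, and it is regular.
\end{theorem}

The radial case is due to Shu and Tadmor \cite{ST21}. They observed that their argument would extend to potentials with a nested family of steady states having convex supports, and asked for such potentials. Our treatment of (C), in section \ref{sec:convex}, does not require convex supports. Connectedness and regularity of $K$ are a counterpart, in all dimensions, of the planar theorem of Lewy and Stampacchia \cite{LS69} on concave obstacles. We recall the comparison argument of \cite{BLL12,ST21}, which is needed in both cases.

\begin{lemma}\label{lem:touch}
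Let $\mathcal E$ be a closed solid ellipsoid centered at $0$. If $\mu\one_{r\mathcal E}$ is steady for all $r>0$, then there are no other steady states.
\end{lemma}

\begin{proof}
Given a steady $\rho$, take the least $r$ with $\supp\rho\subset r\mathcal E$, and a point $x\in\supp\rho\cap\partial(r\mathcal E)$ with outer normal $n$. Both velocities vanish at $x$, so
$\int n\cdot\nabla N(x-y)(\mu\one_{r\mathcal E}-\rho)(y)\,dy=0$.
The first factor is negative inside $r\mathcal E$, and the second is nonnegative by \eqref{steady}. Hence the second factor vanishes.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq} in case {\rm(R)}]
The potential of $\mu\one_{B_R}$ satisfies $\partial_r\Phi=0$ for $r\le R$ and $r^{d-1}\partial_r\Phi=\int_R^rs^{d-1}\mu\,ds$ for $r>R$. These are therefore regular steady states, with distinct masses. Apply Lemmas \ref{lem:bounds} and \ref{lem:touch}.
\end{proof}

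\subsection{The rate of equilibration}\mbox{}

\medskip\noindent
{\bf The spectral gap}. Let $\rho_\infty=\mu\one_\Omega$ be regular. For $\phi\in H^1(\Omega)$, let $\phi^e\in H^1_{loc}(\R^d)$ be the extension of $\phi$ with least Dirichlet integral. Define
\begin{equation}\label{gap}
\lambda_*:=\inf_{\phi\ne\mathrm{const}}\frac{\int_\Omega|\nabla\phi|^2\,\Delta V}{\int_{\R^d}|\nabla\phi^e|^2},\qquad
\mu_0:=\min_{\overline\Omega}\mu,\qquad
\lambda_e:=\min\Big\{\mu_0,\ \frac12\min_{\partial\Omega}\mu\Big\}.
\end{equation}
The following bounds are proved in the Appendix.

\begin{proposition}\label{prop:gap}
We have $0<\lambda_*\le\lambda_e$. In case {\rm(R)}, $\lambda_*\ge\mu_0/d$, with equality if $\mu$ is constant in $\Omega$. In case {\rm(C)} with $d=2$, if $D^2V\ge\kappa\,\mathrm{Id}$ in $\Omega$ then $\lambda_*\ge\kappa$.
\end{proposition}

\noindent
{\bf Exponential convergence}. This is our main result.

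\begin{theorem}\label{thm:main}
Assume \eqref{conf} and either {\rm(R)} or {\rm(C)}. More generally, assume \eqref{conf} and that the steady state $\rho_\infty=\mu\one_\Omega$ of mass $m_0$ is unique and regular. Let $\rho_0\ge0$ be any bounded, compactly supported density of mass $m_0$. Then, for every $0<\lambda<\lambda_*$, there is $C=C(V,\rho_0,\lambda)$ such that
\begin{equation}\label{main1}
\|\rho(t)-\rho_\infty\|_1\le Ce^{-\lambda t},\qquad
\max_{x\in\supp\rho(t)}\dist(x,\Omega)\le Ce^{-\lambda t/d},\qquad t\ge0 .
\end{equation}
If $\lambda_*<\lambda_e$, the value $\lambda=\lambda_*$ is also allowed. For every allowed $\lambda<\frac{d+2}{2d}\mu_0$,
\begin{equation}\label{main2}
0\le E[\rho(t)]-E[\rho_\infty]\le Ce^{-2\lambda t}.
\end{equation}
\end{theorem}

For radial $V$ with $a\le\Delta V\le A$, and data bounded away from zero on their support, \cite[Theorem 2.3]{ST21} gives the decay $(1+t)^{-\gamma}$ in energy and $(1+t)^{-\gamma/2}$ in $L^1$, for $\gamma<\frac{d+2}{(d-2)(d+1)}$. For the same potentials, and with no lower bound on the data, Theorem \ref{thm:main} and Proposition \ref{prop:gap} give
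\[
E[\rho(t)]-E[\rho_\infty]\le Ce^{-2at/d},\qquad\|\rho(t)-\rho_\infty\|_1\le Ce^{-at/d}\qquad(d\ge3).
\]
When $d=2$ the same holds with any smaller constant in place of $a$.

Exponential rates were known in other situations. Bertozzi, Laurent and L\'eger \cite{BLL12} treated the isotropic quadratic potential, which arises from pure repulsion in self-similar variables. For the Coulomb flow towards a positive target density on a torus or closed manifold, see Boufad\`ene and Vialard \cite{BV23} and, for data with vacuum on the torus, \cite{CCCF26,CR26}. There the equilibrium has full support. On $\R^d$, Chodron de Courcel and Rosenzweig \cite{CR26} treat radial data supported inside the support of a radial target. In Theorem \ref{thm:main} mass crosses the boundary of the equilibrium, and neither symmetry nor regularity of the data is available.

\medskip\noindent
{\bf Optimality}. The exponent $\lambda_*$ is sharp for each potential and each mass.

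\begin{theorem}\label{thm:sharp}
In the setting of Theorem \ref{thm:main}, let $\Lambda>\lambda_*$. There is a bounded, compactly supported $\rho_0$ of mass $m_0$, bounded away from zero on its support, such that for all $t\ge0$
\[
\|\rho(t)-\rho_\infty\|_1\ge ce^{-\Lambda t},\qquad E[\rho(t)]-E[\rho_\infty]\ge ce^{-2\Lambda t}.
\]
\end{theorem}

\begin{remark}
The energy exponent is thus sharp whenever $\lambda_*\le\frac{d+2}{2d}\mu_0$, for instance if $d=2$ or if $\mu$ is constant in $\Omega$. We do not claim this in the remaining cases. The prefactors in Theorem \ref{thm:main} are not explicit, because the time needed to come close to $\rho_\infty$ is obtained by compactness.
\end{remark}

\section{Exponential equilibration towards a regular steady state}\label{sec:rate}

We prove Theorems \ref{thm:main} and \ref{thm:sharp}. We construct a functional $Z$ which controls $\|\rho-\rho_\infty\|_1^2$ and which, up to finitely many moments of $\rho-\rho_\infty$, decays at any rate below $2\lambda_e$. The moments are then estimated by the linearized flow. Such a splitting into a dissipative and a compact part is familiar from semigroup theory, e.g.\ \cite{GMM17}.

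Let $\zeta,\psi$ be associated with $\rho_\infty=\mu\one_\Omega$, and set
\[
\sigma=\rho-\rho_\infty,\qquad h=N*\sigma,\qquad w=\rho-\mu,\qquad G=\frac{w^2}{\mu},\qquad\theta=\one_{\{\rho>0\}} .
\]
Then $u=-\nabla h-\nabla\zeta$ and, since $\int\sigma=0$,
\begin{equation}\label{Ediff}
E[\rho]-E[\rho_\infty]=\frac12\|\nabla h\|_2^2+\int\zeta\rho .
\end{equation}
Closeness to equilibrium is measured by the continuous function
\[
\eps(t):=\|\nabla h(t)\|_\infty+\max_{\supp\rho(t)}\psi_+ .
\]

Fix $0<\nu<\nu_1<\lambda_e$ and put $\nu_*=\min\{\nu,\lambda_*\}$. By \eqref{bdry} there is $\delta\in(0,1)$ such that $\{|\psi|\le3\delta\}$ is a tubular neighborhood of $\partial\Omega$ in which $\psi\in C^2$, and
\begin{equation}\label{delta}
\mu\ge2\nu_1\ \text{ on }\{|\psi|\le2\delta\},\qquad
\nabla\zeta\cdot\nabla\psi\ge2\nu_1\psi\ \text{ on }\{0\le\psi\le2\delta\}.
\end{equation}
Let $B$ be a ball centered at $0$ containing $B_R$ and $\{\psi\le3\delta\}$. Take $\chi\in C_c^\infty(\{|\psi|<2\delta\})$ with $0\le\chi\le1$ and $\chi=1$ on $\{|\psi|\le\delta\}$. With a large integer $j=j(d)\ge d+1$, define
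\begin{equation}\label{Z}
Z:=H+I^2,\qquad H:=\int\psi_+\rho+\int\chi^{2j}(\psi_-+\theta)G,\qquad I:=\int_\Omega(1-\chi^j)|w| .
\end{equation}
The term with $\theta G$ is a localized variant of the discrepancy $\int\rho w^2$ of \cite{ST21}. The terms with $\psi_\pm$ measure mass outside $\Omega$ and vacuum inside $\Omega$. They correspond to the decomposition
\begin{equation}\label{split}
\sigma=\sigma_1+\sigma_2,\qquad\sigma_1=\rho\one_{\Omega^c}-G\one_\Omega,\qquad\sigma_2=\frac{\rho w}{\mu}\one_\Omega,
\end{equation}
for which $\int\chi^{2j}|\psi||\sigma_1|\le H$ and $\|\chi^j\sigma_2\|_2^2\le CH$. Finally, let
\[
q=\frac{2d}{d-1},\qquad\alpha=\frac1{2d},\qquad\|f\|_*=\|f\|_{L^1(\{\psi\le-\delta\})}+\|f\|_{L^2(\{\psi>-\delta\})}.
\]

\begin{lemma}\label{lem:static}
If $\eps\le\delta/2$, then
\begin{align}
\|\sigma\|_1+\|\chi^j\nabla h\|_q+\|\nabla h\|_*&\le C\sqrt Z,\label{st1}\\
\|\sigma u\|_*&\le C\eps^\alpha\sqrt Z.\label{st2}
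\end{align}
\end{lemma}

\begin{proof}
Use normal coordinates $x=y+rn(y)$, $y\in\partial\Omega$, $|r|<2\delta$. Since $\sigma_1$ is bounded, on each normal segment
\[
\Big(\int\chi^j|\sigma_1|\,dr\Big)^2\le C\int\chi^{2j}|r||\sigma_1|\,dr .
\]
Indeed, on $|r|\le\delta$ optimize the bound $\int|\sigma_1|\le Cs+s^{-1}\int|r||\sigma_1|$ over $s>0$, and on $|r|>\delta$ use Cauchy--Schwarz.

For smooth $f$, let $f^*(y)$ be the maximum of $|f|$ on the segment through $y$. The conjugate exponent $q'=\frac{2d}{d+1}$ satisfies $W^{1,q'}(B)\subset L^q(B)$, so
\[
\int_{\partial\Omega}(f^*)^2\le C\int_B\big(f^2+|f||\nabla f|\big)\le C\|f\|_{W^{1,q'}(B)}^2 .
\]
Together with \eqref{split}, these inequalities give
\begin{equation}\label{dual}
\int\chi^j|\sigma||f|\le C\sqrt H\,\|f\|_{W^{1,q'}(B)} .
\end{equation}
Taking $f=1$ yields $\|\sigma\|_1\le C\sqrt H+I$. Hence also $\|h\|_{W^{1,1}(B)}\le C\sqrt Z$.

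The function $v=\chi^jh$ solves $-\Delta v=\chi^j\sigma-2\nabla\cdot(h\nabla\chi^j)+h\Delta\chi^j$. By \eqref{dual} and the $W^{1,q}$ estimate for the Dirichlet problem in $B$,
\[
\|v\|_{W^{1,q}}\le C\sqrt H+C\|\chi^{j-2}h\|_q .
\]
Fix $s>q$ with $W^{1,q}(B)\subset L^s(B)$, and take $j$ so large that $(1-\frac2j)\frac1s+\frac2j\le\frac1q$. H\"older's inequality gives $\|\chi^{j-2}h\|_q\le C\|v\|_{W^{1,q}}^{1-2/j}\|h\|_{L^1(B)}^{2/j}$. By Young's inequality, both $\|v\|_{W^{1,q}}$ and $\|\chi^{j-2}h\|_q$ are at most $C\sqrt Z$. This bounds $\|\chi^j\nabla h\|_q$. On $\{\psi>\delta\}$ we are at distance at least $\delta/2$ from the support of the mean-zero function $\sigma$, so
\begin{equation}\label{far}
|\nabla h(x)|\le C\|\sigma\|_1(1+|x|)^{-d},\qquad\psi(x)>\delta .
\end{equation}
This proves \eqref{st1}.

On $\supp\sigma\subset\{\psi\le\eps\}$ we have $|u|\le C\eps$, so $\|\sigma u\|_1\le C\eps\sqrt Z$. Next, $\int_{\{\psi>-\delta\}}|\psi|\sigma^2\le CH$. Therefore
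\begin{align*}
\int_{\{-\delta<\psi<-\eps\}}\sigma^2|u|^2&\le C\eps H,\\
\int_{\{|\psi|\le\eps\}}\sigma^2|u|^2&\le C\int_{\{|\psi|\le\eps\}}\big(\psi^2\sigma^2+|\nabla h|^2\big)\le C\eps H+C\eps^{1-2/q}\|\chi^j\nabla h\|_q^2 .
\end{align*}
Since $1-2/q=2\alpha$, \eqref{st2} follows.
\end{proof}

We turn to the linearized flow. Let $\mathcal G$ be the space of gradient fields in $L^2(\R^d)$, in which $\nabla C_c^\infty$ is dense, and let $\mathbb P$ be the orthogonal projection onto it. The operator
\[
Lg:=\mathbb P(\rho_\infty g),\qquad\langle Lg,g\rangle=\int_\Omega\mu|g|^2,
\]
is bounded and self-adjoint on $\mathcal G$. Its kernel consists of the fields vanishing in $\Omega$. As $\Omega$ is connected, $(\ker L)^\perp=\{\nabla\phi^e:\phi\in H^1(\Omega)\}$, and $\lambda_*$ is the bottom of the spectrum of $L$ on this subspace. For $\nabla\phi\in\mathcal G$ we have $\langle\nabla\phi,\nabla h\rangle=\int\phi\sigma$. Since $\rho u=-\rho_\infty\nabla h+\sigma u$, equation \eqref{eq} becomes
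\begin{equation}\label{lin}
\partial_t\nabla h=-L\nabla h+\mathbb P(\sigma u).
\end{equation}
We shall use the interior elliptic estimate for gradient fields: for bounded open sets $O'\Subset O$,
\begin{equation}\label{ell}
\|g\|_{L^s(O')}\le C\big(\|\nabla\cdot g\|_{L^r(O)}+\|g\|_{L^1(O)}\big),\qquad1\le r\le s\le\infty,\quad\frac1s>\frac1r-\frac1d .
\end{equation}

\begin{lemma}\label{lem:semi}
For each polynomial $\phi$ there is $C$ such that $|\langle e^{-tL}\nabla\phi^e,f\rangle|\le Ce^{-\nu_*t}\|f\|_*$ for all $f\in L^2$ and $t\ge0$.
\end{lemma}

\begin{proof}
The field $g_t=e^{-tL}\nabla\phi^e$ is $O(e^{-\lambda_*t})$ in $L^2$. In $\Omega$ it satisfies $\partial_t\nabla\cdot g_t=-\nabla\cdot(\mu g_t)$, that is,
\[
\nabla\cdot g_t=e^{-\mu t}\Delta\phi-\int_0^te^{-\mu(t-\tau)}\nabla\mu\cdot g_\tau\,d\tau .
\]
Recall that $\nu_*<\mu_0$. If $g_t=O(e^{-\nu_*t})$ in $L^r_{loc}(\Omega)$, the same therefore holds for $\nabla\cdot g_t$, and \eqref{ell} improves the exponent $r$. Finitely many repetitions give $g_t=O(e^{-\nu_*t})$ in $L^\infty(\{\psi\le-\delta\})$, and the lemma follows.
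\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
In Steps 1--3 we work on an interval $[t_0,t_1]$ on which $\eps\le\eps_0$, with $\eps_0\le\delta/2$ small. The constants in these steps depend on the solution only through $M$ and $R$.

\smallskip
{\bf STEP 1} --- Differential inequalities for $H$ and $I$. For a Lipschitz, compactly supported weight $\omega$ we use the transport formula
\[
\ddt\int\omega f=\int\omega(f'+wf)+\int f\,u\cdot\nabla\omega .
\]
By \eqref{ode}, $\theta'=0$ and $w'=-\rho w-u\cdot\nabla\mu$. Hence, in $B$ and for $1\le r\le2$,
\begin{align}
(|w|^r)'+w|w|^r&\le-\big((r-1)\rho+\mu\big)|w|^r+C|w|^{r-1}|u|,\label{wr}\\
G'+wG&\le-\mu G+C|w||u|.\label{G}
\end{align}
Since $u=-\nabla h$ in $\Omega$, \eqref{wr} with $r=1$ gives
\begin{equation}\label{dI}
\ddt I\le-\mu_0I+C\|\nabla h\|_{L^1(B)} .
\end{equation}

In the derivative of $H$, the terms where the gradient falls on $\psi_+$ or $\psi_-$ add up to
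\[
\int_{\Omega^c}\rho\,u\cdot\nabla\psi+\int_\Omega\chi^{2j}G\,\nabla h\cdot\nabla\psi
=-\int_{\Omega^c}\rho\,\nabla\zeta\cdot\nabla\psi-\int\sigma_1\,Y\cdot\nabla h,\qquad Y:=\chi^{2j}\nabla\psi\in C^1_c .
\]
Using \eqref{delta}, \eqref{G} and $G\le C|w|$, we obtain
\begin{equation}\label{dH0}
\ddt H\le-2\nu_1H-\int\sigma_1\,Y\cdot\nabla h+C\int\chi^{2j-1}(\psi_-+\theta)|w||u| .
\end{equation}
Put $J=\|\chi^{j-1}\nabla h\|_2$ and write $\sigma_1=\sigma-\sigma_2$. The contribution of $\sigma_2$ is at most $C\sqrt H\,J$. For $\sigma=-\Delta h$ we use the stress-energy identity, as in the modulated energy method \cite{Ser20}:
\[
-\int\sigma\,Y\cdot\nabla h=\int\Big(\frac12(\nabla\cdot Y)|\nabla h|^2-\nabla h\cdot DY\,\nabla h\Big)\le CJ^2 .
\]
By Cauchy--Schwarz, the last term of \eqref{dH0} is at most $C\sqrt H\,(J^2+\int\theta\psi_+^2)^{1/2}$. Since $\rho+G\ge c$ in $B$, we have $\int\theta\psi_+^2\le C\int\psi_+^2(\rho+\theta G)\le C\eps H$. Thus
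\begin{equation}\label{dH}
\ddt H\le-(2\nu_1-C\sqrt\eps)H+C\sqrt H\,J+CJ^2 .
\end{equation}

\smallskip
{\bf STEP 2} --- Reduction to finitely many moments. As $j\ge d+1$, H\"older's inequality and \eqref{st1} give
\[
J\le C\|\chi^j\nabla h\|_q^{1-1/j}\|\nabla h\|_{L^1(B)}^{1/j}\le\eta\sqrt Z+C_\eta\|\nabla h\|_{L^1(B)}\qquad\text{for all }\eta>0 .
\]
For small $\eps_0$, \eqref{dI} and \eqref{dH} then imply $\ddt Z\le-(\nu+\nu_1)Z+C\|\nabla h\|_{L^1(B)}^2$. For any polynomial vector field $P$,
\[
\|\nabla h\|_{L^1(B)}\le\|\nabla N-P\|_{L^1(2B)}\|\sigma\|_1+\|P*\sigma\|_{L^1(B)} .
\]
Choose $P$ so close to $\nabla N$ that the first term can be absorbed, by \eqref{st1}. The second is controlled by finitely many moments of $\sigma$. So there are fixed polynomials $\phi_1,\dots,\phi_k$ with
\begin{equation}\label{dZ}
\ddt Z\le-2\nu Z+\sum_{i=1}^k\Big(\int\phi_i\sigma\Big)^2 .
\end{equation}

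\smallskip
{\bf STEP 3} --- Decay near equilibrium. The function $\phi_i-\phi_i^e\in H^1_{loc}$ vanishes in $\Omega$. By Hardy's inequality, $(\phi_i-\phi_i^e)/\psi\in L^2(\{0<\psi<\delta\})$, and so
\[
\Big|\int\phi_i\sigma-\langle\nabla\phi_i^e,\nabla h\rangle\Big|\le C\|\psi_+\rho\|_2\le C\sqrt{\eps H}.
\]
Duhamel's formula for \eqref{lin}, with Lemmas \ref{lem:static} and \ref{lem:semi}, now gives
\begin{equation}\label{mom}
\Big|\int\phi_i\sigma(t)\Big|\le Ce^{-\nu_*(t-t_0)}\sqrt{Z(t_0)}+C(\eps^\alpha\sqrt Z)(t)+C\int_{t_0}^te^{-\nu_*(t-\tau)}(\eps^\alpha\sqrt Z)(\tau)\,d\tau .
\end{equation}
Let $0<\lambda<\nu_*$ and $S=\sup_{[t_0,t_1]}e^{2\lambda(t-t_0)}Z(t)$. Inserting \eqref{mom} into \eqref{dZ} and integrating, we find $S\le CZ(t_0)+C\eps_0^{2\alpha}S$, with $C$ independent of $t_0,t_1,\eps_0$. We fix $\eps_0$ so that the last term is absorbed. Then
\begin{equation}\label{decay}
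Z(t)\le CZ(t_0)e^{-2\lambda(t-t_0)},\qquad t_0\le t\le t_1 .
\end{equation}
By \eqref{field} and \eqref{st1}, $\|\nabla h\|_\infty\le CZ^{1/(2d)}$. Along trajectories in the support of $\rho$, \eqref{delta} gives $(\psi_+)'\le-2\nu_1\psi_++\|\nabla h\|_\infty$. Consequently
\begin{equation}\label{epsdecay}
\eps(t)\le C\big(\eps(t_0)+Z(t_0)^{1/(2d)}\big)e^{-\lambda(t-t_0)/d},\qquad t_0\le t\le t_1 .
\end{equation}

\smallskip
{\bf STEP 4} --- Arbitrary data. By Lemma \ref{lem:bounds} and uniqueness of the steady state, $\rho(t)\to\rho_\infty$ weakly-$*$, hence $\|\nabla h\|_\infty\to0$. Along trajectories,
$\zeta'\le-|\nabla\zeta|\big(|\nabla\zeta|-\|\nabla h\|_\infty\big)$.
For each $\eta>0$, $|\nabla\zeta|$ has a positive lower bound on $B_R\cap\{\zeta\ge\eta\}$. So the whole support eventually enters $\{\zeta\le\eta\}$ and stays there. Thus $\eps(t)\to0$, and Step 3 applies with some $t_0$ and all $t_1>t_0$. Given $\lambda<\lambda_*\le\lambda_e$, we choose $\nu>\lambda$ and obtain \eqref{main1}.

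If $\lambda_*<\lambda_e$, choose $\nu>\lambda_*$, so that $\nu_*=\lambda_*$. By \eqref{decay} and \eqref{epsdecay}, $\eps^\alpha\sqrt Z=O(e^{-\lambda(1+\alpha/d)t})$ for every $\lambda<\lambda_*$, and we may arrange $\lambda(1+\alpha/d)>\lambda_*$. Then the moments in \eqref{mom} are $O(e^{-\lambda_*t})$, and \eqref{dZ} gives $Z=O(e^{-2\lambda_*t})$. This yields \eqref{main1} with $\lambda=\lambda_*$.

\smallskip
{\bf STEP 5} --- The energy. By \eqref{Ediff}, \eqref{st1} and $\int\zeta\rho\le CH$, it remains to bound $\nabla h$ in $L^2(\{\psi\le-\delta\})$. Let $O=\{\psi<-\delta/2\}$. Suppose that for some $p\in[1,2]$ and $\lambda'>\lambda$,
\begin{equation}\label{damp}
(r-1)\rho+\mu\ge r\lambda'\quad\text{in }O,\qquad1\le r\le p,\quad t\ge t_0 .
\end{equation}
For $0\le\omega\in C_c^\infty(O)$ and $1\le r\le p$, \eqref{wr} gives
\[
\ddt\|\omega w\|_r\le-\lambda'\|\omega w\|_r+C\|\nabla h\|_{L^r(\supp\omega)} .
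\]
Hence a bound $O(e^{-\lambda t})$ for $\nabla h$ in $L^r_{loc}(O)$ implies the same bound for $w=-\Delta h$, and then \eqref{ell} improves the exponent for $\nabla h$. We start from $r=1$, where \eqref{main1} applies. After finitely many repetitions,
\begin{equation}\label{boot}
\|w\|_{L^p(\{\psi\le-\delta\})}+\|\nabla h\|_{L^s(\{\psi\le-\delta\})}\le Ce^{-\lambda t},\qquad\frac1s>\frac1p-\frac1d .
\end{equation}
If $\lambda<\frac{d+2}{2d}\mu_0$, choose $p\in(\frac{2d}{d+2},2]$ with $\lambda':=\mu_0/p>\lambda$. Then \eqref{damp} holds and $s=2$ is admissible. This proves \eqref{main2}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:sharp}]
Let $\gamma>0$ be so small that $\lambda:=\lambda_*-\gamma$ satisfies $\lambda(1+\alpha/d)>\lambda_*+\gamma$, and that $\lambda_*+(2d+1)\gamma\le\Lambda$. Define $Z$ with some $\nu>\lambda$. Take a unit vector $g=\nabla\phi$ in the spectral subspace of $L$ for $[\lambda_*,\lambda_*+\gamma]$. As $g\notin\ker L$, there is $\xi\in C_c^\infty(\R^d;\R^d)$ with $\int\rho_\infty\,\xi\cdot g=1$. For small $\beta>0$, let $\rho_0$ be the push-forward of $\rho_\infty$ by $x\mapsto x+\beta\xi(x)$. Then
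\begin{equation}\label{init}
\langle g,\nabla h(0)\rangle=\int\big(\phi(x+\beta\xi)-\phi(x)\big)\rho_\infty\,dx=\beta+o(\beta).
\end{equation}

We first bound the solution from above, with constants independent of $\beta$. We have $|w(0)|\le C\beta$ on $\{\rho_0>0\}$, and this set differs from $\Omega$ only within $\{|\psi|\le C\beta\}$. So $Z(0)\le C\beta^2$ and $\eps(0)\le C\beta^{1/d}$. For small $\beta$, \eqref{epsdecay} prevents $\eps$ from ever reaching $\eps_0$. Hence, for all $t\ge0$,
\[
\sqrt{Z(t)}\le C\beta e^{-\lambda t},\qquad\eps(t)\le C(\beta e^{-\lambda t})^{1/d}.
\]
Inside $\Omega$ the speed is at most $\eps(t)$. So a trajectory which visits $O$ stays in $\{\psi<-\delta/4\}$ at all times, if $\beta$ is small. Fix $\lambda'\in(\lambda,\mu_0)$. On such a trajectory $\rho\ge\mu_0-C\beta\ge\lambda'$ initially, and \eqref{ode} preserves the bound $\rho\ge\lambda'$. Thus \eqref{damp} holds with $p=2$. The estimates of Step 5 are linear and $|w(0)|\le C\beta$ in $O$, so \eqref{boot} holds with $p=2$, $s=q$ and right-hand side $C\beta e^{-\lambda t}$. With Lemma \ref{lem:static}, this gives
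\begin{equation}\label{up}
\|\nabla h\|_{L^q(B)}\le C\beta e^{-\lambda t},\qquad\|\sigma u\|_2\le C(\beta e^{-\lambda t})^{1+\alpha/d}.
\end{equation}

By \eqref{lin}, $\ddt\langle e^{tL}g,\nabla h\rangle=\langle e^{tL}g,\sigma u\rangle$, and $\|e^{tL}g\|_2\le e^{(\lambda_*+\gamma)t}$. By \eqref{up}, the integral of $|\langle e^{tL}g,\sigma u\rangle|$ over $(0,\infty)$ is $O(\beta^{1+\alpha/d})$. Comparing with \eqref{init}, we can fix $\beta$ so that
\[
\|\nabla h(t)\|_2\ge\tfrac12\beta e^{-(\lambda_*+\gamma)t},\qquad t\ge0 .
\]
The energy bound follows from \eqref{Ediff}. Finally, interpolation between $L^1(B)$ and $L^q(B)$, together with \eqref{far} and \eqref{up}, gives
\[
\|\nabla h\|_2\le C\|\sigma\|_1^{\frac1{d+1}}e^{-\frac{d}{d+1}\lambda t}.
\]
Therefore $\|\sigma\|_1\ge ce^{-(\lambda_*+(2d+1)\gamma)t}$.
\end{proof}

\section{Uniqueness and regularity of the steady state for convex confinement}\label{sec:convex}

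We prove Theorem \ref{thm:uniq} in case (C). For convex $V$, \eqref{conf} implies superlinear growth, and this is all that Lemmas \ref{lem:reg}--\ref{lem:closed} use of it. All potentials in this section satisfy (C) and are superlinear. In particular, $\nabla V$ is a diffeomorphism of $\R^d$.

For a steady state let $U=-N*\rho$, so that $\Phi=V-U$, and let $\ell(x)$ be the second smallest eigenvalue of $D^2U(x)$. We shall show that every steady state has the following property.
\begin{itemize}
\item[(S)] $\zeta=\Phi-\min\Phi$ vanishes on $\supp\rho$, and $\ell$ has a positive lower bound on each bounded subset of $\{\zeta>0\}$.
\end{itemize}
A traceless symmetric matrix with $\ell>0$ has exactly one negative eigenvalue, and its determinant is at most $-\ell^d$. For densities of mass $m$ supported in a fixed ball we have, uniformly as $|x|\to\infty$,
\begin{equation}\label{infty}
D^2U(x)=\frac{m}{|\partial B_1||x|^d}\Big(\mathrm{Id}-d\,\frac{x\otimes x}{|x|^2}+O(|x|^{-1})\Big).
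\end{equation}

The first half of (S) implies that $\zeta\ge0$ solves the obstacle problem $\Delta\zeta=\mu\one_{\{\zeta>0\}}$. We use two classical facts on this problem, valid for $0<\mu\in C^2$; see \cite{Caf77,Caf98,KN77} and \cite[Chapter 2]{Fri82}.
\begin{itemize}
\item[(O1)] $\zeta\in C^{1,1}_{loc}$, with interior bounds depending only on local bounds for $\zeta$ and for the $C^1$ norm of $\mu$.
\item[(O2)] Each $x_0\in\partial\{\zeta>0\}$ is regular or singular. Near a regular point, $\{\zeta=0\}$ is the closure of a $C^2$ domain and $\zeta$ is $C^2$ up to the boundary from outside. At a singular point, $r^{-2}\zeta(x_0+ry)\to\frac12y\cdot Qy$ in $C^1_{loc}$ along a sequence $r\to0$, where $Q\ge0$ and $\operatorname{tr}Q=\mu(x_0)$.
\end{itemize}

\begin{lemma}\label{lem:reg}
A steady state with property {\rm(S)} is regular, and $\nabla U(\R^d)=\nabla V(K)$.
\end{lemma}

\begin{proof}
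Let $\Sigma=\{\zeta=0\}$, a compact set on which $\nabla U=\nabla V$. Since $\nabla U\to0$ at infinity, its degree on large balls at any $p\ne0$ is zero. If also $p\notin\nabla V(\Sigma)$, then all preimages of $p$ have negative Jacobian, so there are none. Thus $\nabla U(\R^d)\subset\nabla V(\Sigma)\cup\{0\}$. The left side is connected, so in fact $\nabla U(\R^d)=\nabla V(\Sigma)$. If $x\in K$, then $\nabla V(x)=\nabla U(x)\in\nabla V(\Sigma)$, whence $x\in\Sigma$. So $K=\Sigma$.

Suppose that $x_0$ is a singular point. Along a sequence $r\to0$, locally uniformly in $y$,
\[
r^{-1}\big(\nabla U(x_0+ry)-\nabla U(x_0)\big)\to Q'y,\qquad Q'=D^2V(x_0)-Q .
\]
Near a point $y$ with $y\cdot Qy>0$ these maps are eventually harmonic, so $D^2U(x_0+ry)\to Q'$. By (S), $Q'$ is invertible. By stability of the degree, $\nabla U(\R^d)=\nabla V(\Sigma)$ then contains a neighborhood of $\nabla V(x_0)$. This makes $x_0$ an interior point of $\Sigma$, a contradiction.

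Hence $\Sigma$ is the closure of a bounded $C^2$ open set, with finitely many components. The function $\zeta\in C^{1,1}_{loc}$ is coercive and has no critical points outside $\Sigma$. So each trajectory of $\dot x=-\nabla\zeta$ approaches one component. Small sublevel sets of $\zeta$ separate the components, so their basins of attraction are open. These basins partition $\R^d$, and therefore there is only one.
\end{proof}

In the next two lemmas, $V_k\to V$ in $C^3_{loc}$, and $\rho_k$ are steady states for $V_k$, supported in a fixed ball, which converge weakly-$*$ to a steady state $\rho$ for $V$. Objects attached to $\rho_k$ carry the index $k$. We have $\Phi_k\to\Phi$ in $C^1_{loc}$. The sets $K_k$ lie in a fixed ball, because $\nabla U_k$ is uniformly bounded by \eqref{field} and $\partial_rV_k$ increases along rays.

\begin{lemma}\label{lem:open}
If $\rho$ has property {\rm(S)}, then so does $\rho_k$ for large $k$.
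\end{lemma}

\begin{proof}
By Lemma \ref{lem:reg}, $\rho=\mu\one_\Omega$ is regular. Every neighborhood of $\overline\Omega$ contains $K_k$ for large $k$.

\smallskip
{\bf STEP 1} --- Directional monotonicity. We adapt a standard argument, cf.\ \cite[Chapter 4]{PSU12}. There are a neighborhood $W$ of $\overline\Omega$ and $b_0,c_0>0$ such that, for vectors $|b|\le b_0$ and large $k$, the function $f_k=|\nabla\Phi_k|^2-b\cdot\nabla\Phi_k$ satisfies
\[
\Delta f_k\ge\tfrac2d\mu_k^2-(2|\nabla\Phi_k|+b_0)|\nabla\mu_k|\ge c_0\qquad\text{in }W\setminus K_k .
\]
Suppose that $|\nabla\zeta|^2-b\cdot\nabla\zeta\le0$ in $B_{2r}(x_0)\Subset W$. We claim that $f_k\le0$ in $B_r(x_0)$ once $k$ exceeds a threshold depending only on $r$. Indeed, if $f_k(y)>0$ with $y\in B_r(x_0)$, then $f_k-\frac{c_0}{2d}|x-y|^2$ is subharmonic in $B_r(y)\setminus K_k$, positive at $y$, and nonpositive on $K_k$. So $f_k\ge c_0r^2/(2d)$ somewhere on $\partial B_r(y)$, contrary to uniform convergence.

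With $b=0$, the claim shows that each compact subset of $\Omega$ lies in $K_k$ for large $k$. With $b=b_0e$, and in view of \eqref{bdry}, it shows that for each $\vartheta\in(0,1)$ there is $r>0$ such that, for large $k$,
\begin{equation}\label{mono}
\partial_e\Phi_k\ge0\ \text{ in }B_r(x_0)\qquad\text{whenever }x_0\in\partial\Omega,\quad|e|=1,\quad e\cdot n(x_0)\ge\vartheta .
\end{equation}

\smallskip
{\bf STEP 2} --- All critical points of $\Phi_k$ are global minima. Take $\vartheta=1/(4d)$ and a corresponding small $r$. As $\Omega$ is connected, for large $k$ the function $\Phi_k$ equals a constant $c_k$ on $\{\psi\le-r/8\}$, and $K_k\subset\{\psi\le r/8\}$. Let $y\in K_k$ with $|\psi(y)|\le r/8$, and let $n$ be the normal at the nearest point of $\partial\Omega$. In the cone $\{|z|<r/2,\ z\cdot n>\vartheta|z|\}$, the function
\[
v(z)=\Phi_k(y)-\Phi_k(y-z)
\]
is nonnegative by \eqref{mono} and superharmonic by \eqref{steady}. So it is either identically zero or positive.

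Suppose it is positive. Let $s(z)=z\cdot n-|z|/(2d)$. Where $s>0$,
\[
\Delta s^{3/2}=\tfrac34s^{-1/2}\big(|\nabla s|^2+2s\Delta s\big)\ge\tfrac34s^{-1/2}\Big(\big(1-\tfrac1{2d}\big)^2-\tfrac{d-1}d\Big)\ge0 .
\]
Comparison in $\{s>0,\ |z|<r/4\}$ gives $v(tn)\ge ct^{3/2}$ for small $t>0$. This is impossible, because $\Phi_k\in C^{1,3/4}_{loc}$ and $\nabla\Phi_k(y)=0$. Hence $v\equiv0$, and $\Phi_k(y)=\Phi_k(y-\frac r3n)=c_k$. Thus $\Phi_k$ is constant on $K_k$, which contains its minimum points. We conclude that $K_k=\{\zeta_k=0\}$.

\smallskip
{\bf STEP 3} --- The Hessian. By \eqref{infty}, $\ell_k>0$ outside a fixed ball. It therefore suffices to exclude a subsequence of points $x_k\notin K_k$ with $x_k\to x_0$ and $\limsup\ell_k(x_k)\le0$. By Step 1, $x_0\notin\Omega$. If $x_0\notin\overline\Omega$, convergence of harmonic functions gives $\ell_k(x_k)\to\ell(x_0)>0$.

Let $x_0\in\partial\Omega$ and $n=n(x_0)$. Take $y_k\in K_k$ nearest to $x_k$. By Step 1, $r_k=|x_k-y_k|\to0$. By (O1), a subsequence of $r_k^{-2}\zeta_k(y_k+r_kz)$ converges in $C^1_{loc}$, and we may assume $(x_k-y_k)/r_k\to z_0$. Near $z_0$ these functions have Laplacian $\mu_k(y_k+r_kz)$, so the convergence there is in $C^2$. By \eqref{mono}, with $\vartheta$ arbitrary, the limit is nondecreasing in every direction $e$ with $e\cdot n>0$. It thus depends only on $z\cdot n$, and
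\[
D^2U_k(x_k)\to D^2V(x_0)-\mu(x_0)\,n\otimes n .
\]
This matrix is positive definite on $n^\perp$, so its second eigenvalue is positive. This is the desired contradiction.
\end{proof}

\begin{lemma}\label{lem:closed}
If every $\rho_k$ has property {\rm(S)}, then so does $\rho$.
\end{lemma}

\begin{proof}
We have $\zeta_k\to\zeta$ locally uniformly, so $\int\zeta\rho=\lim\int\zeta_k\rho_k=0$. By Lemma \ref{lem:reg} and \eqref{bdry}, $D^2U_k$ extends continuously from outside to $\partial K_k$, with value $D^2V_k-\mu_k\,n\otimes n$. There $\ell_k$ is at least the smallest eigenvalue of $D^2V_k$, so $|\det D^2U_k|\ge c$ uniformly in $k$. By \eqref{infty}, a uniform positive lower bound also holds on each large sphere $\partial B_R$.

By an inequality of Gleason and Wolff, Proposition \ref{prop:GW} below, $\log|\det D^2U_k|$ is superharmonic outside $K_k$. Hence $|\det D^2U_k|\ge c_R>0$ in $B_R\setminus K_k$. On $\{\zeta>0\}$ we have $D^2U_k\to D^2U$ pointwise. So $\ell\ge0$ and $|\det D^2U|\ge c_R$ in $B_R\cap\{\zeta>0\}$. Since $D^2U$ is bounded there by (O1), $\ell$ has a positive lower bound.
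\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:uniq} in case {\rm(C)}]
A steady state of mass $m_0$ exists by Lemma \ref{lem:bounds}. Let $\rho$ be any such state. We connect it to zero through steady states, and propagate (S) along the path.

\smallskip
{\bf STEP 1} --- A path of steady states. For $0<m\le m_0$ consider the constrained energy problem, of the type studied in \cite{DS97},
\[
\text{minimize }\int\eta\,N*\eta\qquad\text{among }0\le\eta\le\rho,\quad\int\eta=m_0-m .
\]
The admissible set is convex and weak-$*$ compact, and the functional is continuous and strictly convex on it. So there is a unique minimizer $\eta_m$. It depends weak-$*$ continuously on $m$, because the mass of a competitor can be adjusted by a convex combination with $0$ or $\rho$. Set $\rho^m=\rho-\eta_m$. This density has mass $m$, and $\rho^{m_0}=\rho$.

Let $m<m_0$ and $P=N*\eta_m\in C^1$. Moving mass from $\{\eta_m>0\}$ to $\{\eta_m<\rho\}$ shows that $P\ge\max_{\supp\eta_m}P$ almost everywhere on $\{\rho^m>0\}$. By the maximum principle, $\max_{\supp\eta_m}P=\max_{\R^d}P$. Hence $\nabla P=0$ almost everywhere on $\{\rho^m>0\}$. The total potential of $\rho^m$ is $\Phi-P$, so $\rho^m$ is steady.

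\smallskip
{\bf STEP 2} --- Small mass. Translate so that $V$ is minimal at $0$, and put $r=m^{1/d}$. On $\supp\rho^m\subset\supp\rho$, \eqref{field} gives $c|x|\le|\nabla V(x)|=|\nabla N*\rho^m(x)|\le Cr$. So the densities $\rho^m(r\,\cdot)$ have unit mass and uniformly bounded supports. They are steady for the potentials $r^{-2}(V(r\,\cdot)-V(0))$, which converge in $C^3_{loc}$ to $\frac12x\cdot D^2V(0)x$ as $m\to0$. Along a subsequence they converge weakly-$*$ to a steady state of this quadratic potential. By Proposition \ref{prop:ell} below, the limit has property (S). Since (S) is invariant under this scaling, Lemma \ref{lem:open} shows that $\rho^m$ has property (S) for some $m>0$.

\smallskip
{\bf STEP 3} --- Continuation. The set of $m\in(0,m_0]$ for which $\rho^m$ has property (S) is nonempty. It is relatively open by Lemma \ref{lem:open} and relatively closed by Lemma \ref{lem:closed}. So $\rho$ has property (S), and is regular by Lemma \ref{lem:reg}. Identity \eqref{Ediff} shows that a regular steady state has strictly less energy than any other bounded, compactly supported density of the same mass. Hence there is only one.
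\end{proof}

\section{Appendix}

\subsection{Bounds on the spectral gap}

\begin{proof}[Proof of Proposition \ref{prop:gap}]
Positivity of $\lambda_*$ follows from the Poincar\'e inequality and the Sobolev extension theorem on the connected $C^2$ domain $\Omega$.

By the spectral theorem, $\|\mathbb P(\rho_\infty g)\|_2^2\ge\lambda_*\int\rho_\infty|g|^2$ for all $g\in\mathcal G$. Since $\mathbb P$ commutes with translations and dilations, the same holds with $\rho_\infty(x_0+r\,\cdot)$ in place of $\rho_\infty$. Let $r\to0$. For $x_0\in\Omega$ we get $\mu(x_0)\ge\lambda_*$. For $x_0\in\partial\Omega$ we get
\[
\mu(x_0)\|\mathbb P(\one_\Pi g)\|_2^2\ge\lambda_*\int_\Pi|g|^2,
\]
where $\Pi$ is a half-space. Let $g$ be the gradient of the even Poisson extension of a nonzero test function on $\partial\Pi$. Then $(\one_\Pi-\frac12)g$ is divergence free, so $\mathbb P(\one_\Pi g)=g/2$. Also $\int_\Pi|g|^2=\frac12\|g\|_2^2$. Hence $\mu(x_0)\ge2\lambda_*$.

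In case (R), $\Omega$ is a ball. For a spherical harmonic of degree $l\ge1$, the Dirichlet integrals of the exterior and interior harmonic extensions are in the ratio $(l+d-2)/l\le d-1$, and constants extend at no cost. So $\|\nabla\phi^e\|_2^2\le d\int_\Omega|\nabla\phi|^2$, with equality for linear $\phi$.

In case (C) with $d=2$, the map $T=(\nabla V)^{-1}\circ\nabla U$ is a locally Lipschitz retraction of $\R^2$ onto $K$, by section \ref{sec:convex}. The degree count in Lemma \ref{lem:reg} shows that almost every point of $\Omega$ has exactly one preimage outside $K$. Outside $K$, $|D^2U\,z|^2=|\det D^2U||z|^2$. For smooth $\phi$, a change of variables therefore gives
\[
\int_{\R^2}|\nabla(\phi\circ T)|^2=\int_\Omega\Big(|\nabla\phi|^2+|(D^2V)^{-1}\nabla\phi|^2\det D^2V\Big)=\int_\Omega\mu\,\nabla\phi\cdot(D^2V)^{-1}\nabla\phi .
\]
Since $\phi\circ T$ extends $\phi$, we obtain $\lambda_*\ge\kappa$.
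\end{proof}

\subsection{The Hessian determinant of a harmonic function}
The next fact goes back to Gleason and Wolff \cite{GW91}, who extended work of Lewy in three dimensions. We include a proof.

\begin{proposition}\label{prop:GW}
If $U$ is harmonic and $D^2U$ has $d-1$ positive eigenvalues at every point, then $\log|\det D^2U|$ is superharmonic.
\end{proposition}

\begin{proof}
At a given point, diagonalize $D^2U$ and scale $U$ so that the eigenvalues are $a_0=-1$ and $a_1,\dots,a_{d-1}>0$, with $\sum_{i\ge1}a_i=1$. Then
\[
-\Delta\log|\det D^2U|=\sum_{i,j,k}\frac{U_{ijk}^2}{a_ia_j}.
\]
For three distinct indices, the total coefficient of $U_{ijk}^2$ is $2(a_i+a_j+a_k)/(a_ia_ja_k)\ge0$. The remaining terms are $\sum_kQ_k$, where, with $t_i=U_{iik}$ and $\sum_it_i=0$,
\[
Q_k=\frac{t_k^2}{a_k^2}+\sum_{i\ne k}\Big(\frac1{a_i^2}+\frac2{a_ia_k}\Big)t_i^2 .
\]
For $k=0$, write $t_i=a_iy_i$. With sums over positive indices,
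\[
Q_0=\sum_i(1-a_i)^2y_i^2+2\sum_{i<j}a_ia_jy_iy_j\ge\sum_{i<j}(a_jy_i+a_iy_j)^2\ge0 .
\]
For $k\ge1$, the coefficient of $t_0^2$ is $-(2-a_k)/a_k$. The other coefficients are positive. Since $a_i\le1-a_k$ for $i\ne k$, the sum of their reciprocals is
\[
a_k^2+\sum_{i\ne0,k}\frac{a_i^2a_k}{a_k+2a_i}\le a_k^2+\frac{a_k(1-a_k)^2}{2-a_k}=\frac{a_k}{2-a_k}.
\]
Cauchy--Schwarz applied to $t_0=-\sum_{i\ge1}t_i$ gives $Q_k\ge0$.
\end{proof}

\subsection{Quadratic confinement}

\begin{proposition}\label{prop:ell}
If $V=\frac12\sum_i\kappa_ix_i^2$ with all $\kappa_i>0$, then every steady state has property {\rm(S)}.
\end{proposition}

\begin{proof}
Let $\mathcal E=\{\sum_ix_i^2/b_i\le1\}$ and $p(s)=\prod_i(b_i+s)^{1/2}$. The classical formula for the potential of a homogeneous ellipsoid of unit mass, see e.g.\ \cite{DF86}, reads
\[
\partial_iU(x)=x_i\,q_i(\tau(x)),\qquad q_i(\tau)=\frac1{2|B_1|}\int_\tau^\infty\frac{ds}{(b_i+s)p(s)} .
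\]
Here $\tau=0$ in $\mathcal E$, and outside $\tau>0$ solves $\sum_ix_i^2/(b_i+\tau)=1$. To choose $b$, minimize the coercive, lower semicontinuous function
\[
\sum_i\kappa_ib_i+\frac1{|B_1|}\int_0^\infty\Big(\frac1{p(s)}-\frac1{(1+s)^{d/2}}\Big)ds,\qquad b\in[0,\infty)^d .
\]
Its derivative in $b_i$ is $\kappa_i-q_i(0)$, which tends to $-\infty$ as $b_i\downarrow0$. So the minimum is interior, and there $q_i(0)=\kappa_i$ for all $i$.

With this choice, $\partial_i\Phi=x_i(q_i(0)-q_i(\tau))$. Thus $\Phi$ is constant in $\mathcal E$ and strictly increasing along rays outside. Outside $\mathcal E$, the quadratic form $D^2U$ agrees on $(\nabla\tau)^\perp$ with $\operatorname{diag}(q_i(\tau))$, so $\ell\ge\min_iq_i(\tau)$. Hence $\mu\one_{\mathcal E}$ is steady and has property (S). By scaling, the same holds for each $\mu\one_{r\mathcal E}$. By Lemma \ref{lem:touch}, there are no other steady states.
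\end{proof}

\end{document}
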